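# Relay Coevolution and the Limits of Rewiring in Group Problem Solving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coevolution lets agents who search a fitness landscape change whom they imitate. Franco and Gomes found in simulations that random rewiring can lower the normalized computational cost on a rugged NK landscape with $N=12$ from about 1.1, the value for independent search, to about 0.9. We keep their string update and their cost, and change only the rewiring. Our dynamic creates at most one link per iteration. We prove that it gives a gain exponential in $N$ for every copy probability $p>0$, on almost all landscapes with $K\le N^{1/20}$. At their value $p=1/2$, the cost is at most $0.533^N$ for large $N$. For $p\ge 3/4$ it is $2^{-N+o(N)}$, which is the best possible exponent. For $p<2/3$, no rewiring rule attains that exponent. We also prove that at $p=1/2$ random rewiring is exponentially slower than our dynamic, as long as its degrees stay subexponential.

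## 1 Introduction

People who work on a common problem learn from one another, and they also choose from whom to learn. Both processes affect how quickly a group finds a good solution [1]. In a coevolving network they are coupled: the states of the agents guide the rewiring, and the links guide the changes of state.

Imitative learning on NK landscapes [2, 3] is a simple setting for this question. An agent either copies one bit from its best neighbor or flips a random bit. Simulations have examined the effects of network topology [4], mobility [5] and fitness-dependent neighborhoods [6]. A study of a related model found little advantage over blind search on rugged landscapes [7]. Franco and Gomes [8] let each agent replace $L$ neighbors at random, with a probability that depends on its fitness. For $N=12$, $K=4$ and $p=1/2$, they observed a gain of about 20% over independent search.

The closest rigorous work we know is that of Mühlenthaler, Raß, Schmitt and Wanka [9]. Their particle steps toward a stored best string with a fixed probability and moves randomly otherwise. On a smooth landscape, its search time changes from exponential to polynomial when that probability reaches $1/2$. In imitative learning no stored string can be copied. The model is another agent, it keeps moving, and it is copied only while it is fitter than its follower.

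In this work we determine how much rewiring alone can achieve under these constraints. We construct a coordinated rule, the relay dynamic, and prove upper bounds on its cost. We then prove lower bounds that apply to all rules. All results are asymptotic in $N$.

Section 2 defines the model and the relay dynamic. Section 3 develops the required estimates. Section 4 states, proves and discusses the results, and Section 5 concludes.

## 2 Model

### 2.1 NK fitness landscapes

A string $x\in\{0,1\}^N$ has fitness $F(x)/N$, where

$$F(x)=\sum_{i=1}^N\Phi_i(x_i,\dots,x_{i+K})$$

and indices are taken modulo $N$. All entries of the *tables* $\Phi_i$ are independent and uniform on $[0,1]$. Almost surely, different strings have different fitness. We write $x^*$ for the global maximum. Distances between strings are Hamming distances.

### 2.2 Computational cost

The $M$ agents start with uniform strings, independent of each other and of the network. An iteration updates a uniformly chosen agent, the *target*, and $M$ iterations form a Monte Carlo step. Let $t_g\ge1$ be the step in which some agent first holds $x^*$. The work and the computational cost are

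$$W=Mt_g,\qquad C=W/2^N .$$

Brackets $\langle\cdot\rangle$ denote an average over runs on a fixed landscape.

### 2.3 Strings update

We use the update of [8]. If the target has a neighbor fitter than itself, its fittest neighbor is its *model*. With probability $p$, the target then copies a uniformly chosen bit among those in which it differs from the model. In all other cases it flips a uniformly chosen bit.

### 2.4 Coevolution mechanism

A *rewiring rule* changes the links of the target just before its string update. It may use randomness and the whole past.

We call a rule *$\Delta$-blind* if the following holds whenever all degrees are at most $\Delta$. Given the past and the target, any given agent becomes a new neighbor with probability at most $3\Delta/M$, and any two given agents with probability at most $(3\Delta/M)^2$.

Every rule is $\Delta$-blind when $M\le3\Delta$. The rule of [8] is $\Delta$-blind for all $M$, all $L$ and all rewiring probabilities, because it draws at most $\Delta$ new neighbors uniformly from at least $M-1-\Delta$ agents. Static networks are also $\Delta$-blind.

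### 2.5 Relay dynamic

The relay dynamic uses a *board*, a shared record that sees the agents' strings and compares their fitness. The board knows neither $K$ nor the tables. The target always drops its links and then creates at most one.

The board gives the iterations independent exponential durations of mean $1/M$. Each agent is then updated at rate one in continuous time. Put

$$w=\lceil N^{0.8}\rceil,\quad b=\lceil N^{0.95}\rceil,\quad \kappa=w/b,\quad n=N-w,\quad \tau=\lceil N\ln^2N\rceil,\quad H=2\lceil N^{1.06}\rceil .$$

The first $n$ bits of a string are its *body*, and the last $w$ bits are its *badge*.

**Attempts.** The search consists of attempts of duration $H$, separated by periods of duration $N^2$ in which every target stays unlinked. For each attempt the board draws three uniform badges $\sigma_1,\sigma_2,\sigma_3$, called low, middle and high. An attempt has two stages, anchoring and sweeping, both built from the following ingredients.

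**Following.** An agent told to follow a *leader* links to it if their bodies are at distance $D\ge b$, and otherwise stays unlinked. If a link is due but the leader is not fitter, the agent is *dismissed* and stays unlinked for the rest of the attempt.

Call an update *clean* if it is the update of Section 2.3 performed on the bodies alone. Since $n/N\ge1-\kappa$ and $D/(D+w)\ge1-\kappa$, each body bit is flipped with at least $1-\kappa$ times its clean probability. After seeing the flip, the board keeps the follower with probability

$$(1-\kappa)\,\frac{\text{clean probability of this flip}}{\text{true probability of this flip}},$$

and dismisses it otherwise. A retained follower therefore keeps its badge and makes clean updates at rate $\nu=1-\kappa$. These random dismissals occur at rate $\kappa$, independently of the clean updates.

**Teams.** A team has $m=\lceil\exp(aN+N^{0.97})\rceil$ numbered members, where $a$ is a parameter. It is assigned one *slot* $[s,s+1)$. Its members are unlinked except during a training period that ends at time $s-1$. Members with the low badge at the start of training follow a prescribed leader, and the others are dismissed.

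At time $s$, the remaining members that have the high badge and satisfy the team's *admission condition* go on duty. Each stays on duty until its next update or the end of the slot. Unless stated otherwise, the team's leader is its lowest-numbered member on duty.

A *level* is a sequence of teams for consecutive slots up to time $H$. Its leader is the leader of the current team. One level is *trained by* another if it starts $\tau+1$ slots later and each of its teams follows the other level's leader for time $\tau$. If a required leader is missing, the attempt is abandoned.

**Anchoring.** This stage aims to produce a body $z$, the *anchor*, and a *base level* that starts by time $H/2$ and whose leader always has body $z$. Sections 4.1 and 4.2 give two anchoring procedures.

**Sweeping.** Divide the body into $R=\lceil n/b\rceil$ consecutive windows, with lengths between $b/2$ and $b$. Let level 0 be the base level and let $z_0=z$. For $k=1,\dots,R$, level $k$ is trained by level $k-1$. It admits members whose bodies agree with $z_{k-1}$ outside window $k$, and it is led by its *fittest* member on duty. The body of its first leader is $z_k$.

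## 3 Methods

Throughout, $N$ is large. Except in Section 4.3, we assume $K\le N^{1/20}$.

### 3.1 Benchmark

In independent search every string remains uniform. Hence $\Pr(W\le T)\le2T/2^N$, and $\langle C\rangle$ is bounded below by a positive constant for every $M$. At the other extreme, every search has $C\ge2^{-N}$.

### 3.2 Badges

Badges serve to make leaders fitter than their followers. Let $B(\sigma)$ be the sum of the tables that lie entirely in the badge, and put $g=N^{0.7}$.

**Lemma 1.** *With probability $1-o(1)$ over the landscape, there are badges such that $B(\sigma_2)\ge B(\sigma_1)+g$, $B(\sigma_3)\ge B(\sigma_2)+g$, and $\sigma_3$ agrees with the badge of $x^*$ on its first $K$ and last $K$ bits.*

*Proof.* Choose $\lfloor w/(K+1)\rfloor\ge N^{0.75}/3$ tables with disjoint supports in the badge. For each, compare its entries at the all-zero and all-one patterns. Give $\sigma^+$ the better pattern and $\sigma^-$ the worse, and set any remaining bits to zero in both.

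The chosen tables contribute independent terms of mean $1/3$ to $B(\sigma^+)-B(\sigma^-)$. Given these, the other tables contribute independent centered terms bounded by one. So the difference exceeds $N^{0.75}/10$ with probability $1-o(1)$.

Take $\sigma_1=\sigma^-$. Obtain $\sigma_3$ by overwriting the $2K$ end bits of $\sigma^+$, which changes $B$ by at most $2K$. A single flip changes $B$ by at most $K+1$, so a path from $\sigma_1$ to $\sigma_3$ contains a suitable $\sigma_2$. ∎

Call a landscape *good* if it has such badges.

### 3.3 Following a leader

For $0\le\delta\le1$, define

$$q_\delta(s)=(1-p)s+\frac{ps}{s+\delta},\qquad I(\delta)=\int_\delta^1\ln_+\frac{1-q_\delta(s)}{q_\delta(s)}\,ds,\qquad \alpha(p)=\sup_\delta I(\delta), \tag{1}$$

where $\ln_+=\max(\ln,0)$. The integrand vanishes for $s\ge1/2$.

**Lemma 2.** *Let $0<p<1$. Fix a leader trajectory whose body stays within distance $r$ of $z$ for time $\tau$. From any starting body, a follower making clean updates ends within distance $r+b$ of $z$ with probability at least $e^{-nI(r/n)}/(4(n+1))$.*

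*Proof.* We may assume $r+b<n$. Suppose the follower is at distance $d\ge r+b$ from $z$, so that it is linked. Let the leader be at distance $r'\le r$, and let the two share $o$ bits that differ from $z$. A copy moves the follower toward $z$ with probability

$$\frac{d-o}{d+r'-2o}\ge\frac d{d+r}.$$

Its distance is therefore stochastically dominated by the birth–death chain on $\{0,\dots,n\}$ that jumps at rate $\nu$ and has downward probabilities

$$Q_d=(1-p)\frac dn+\frac{pd}{d+r}\mathbf 1_{\{d\ge r+b\}}\quad(d<n),\qquad Q_n=1 .$$

Let $P_t$ be its transition kernel and $\pi$ its reversible distribution.

We have $Q_{d+1}-Q_d\ge(1-p)/n$. Under the monotone coupling, the expected gap between two copies thus decays at rate at least $2\nu(1-p)/n$. Any two rows of $P_{\tau/2}$ are consequently within total variation distance $1/2$. By reversibility and Cauchy–Schwarz, as in the standard separation bound [10],

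$$\frac{P_\tau(x,y)}{\pi(y)}=\sum_u\frac{P_{\tau/2}(x,u)P_{\tau/2}(y,u)}{\pi(u)}\ge\Big(\sum_u\min\{P_{\tau/2}(x,u),P_{\tau/2}(y,u)\}\Big)^2\ge\frac14 .$$

The mode of $\pi$ has mass at least $1/(n+1)$. If it is at most $r+b$, we are done. Otherwise, use $\pi(d)/\pi(d+1)=Q_{d+1}/(1-Q_d)\ge Q_d/(1-Q_d)$ to obtain

$$\pi(r+b)\ge\frac1{n+1}\exp\Big(-\sum_{d=r+b}^{n-1}\ln_+\frac{1-Q_d}{Q_d}\Big).$$

The integrand in (1) is nonincreasing, so the sum is at most $nI(r/n)$. ∎

**Lemma 3.** *Suppose the members of a team train independently. Suppose that, ignoring the initial badge and the random dismissals, each completes training within distance $2b$ of a given nonempty set of admissible bodies with probability at least $e^{-aN}/N^2$. Then, with probability at least $1-e^{-N^2}$, some member with a body in this set is on duty throughout the slot.*

*Proof.* An unlinked agent flips $j$ prescribed bits, and nothing else, in one unit of time with probability $e^{-1}N^{-j}$. A member must start with the low badge, escape random dismissal, make at most $2b+w$ prescribed flips, and receive no update during the slot. Together these requirements cost a factor of at least

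$$2^{-w}e^{-\kappa H}e^{-2}N^{-2b-w}\ge\exp(-N^{0.96}).$$

There are $m$ independent members. ∎

### 3.4 From an anchor to the maximum

The *ideal version* of an anchoring procedure ignores fitness. Every link is used for copying with probability $p$, and nobody is dismissed for being too fit. Call a procedure *regular* if:

- it uses at most $N^2$ teams and one further agent;
- every follower has a lower badge than its leader;
- the law of its ideal version is unchanged when a fixed vector is added modulo 2 to all bodies and to $z$.

**Proposition 4.** *Let the landscape be good, $0<p<1$ and $I(0)\le a<\ln2$. Suppose that, with the badges of Lemma 1 and uniform initial strings, the ideal version of a regular procedure succeeds with probability at least $P_0\ge e^{-N}$. Then the relay dynamic has $\langle W\rangle\le e^{aN+o(N)}/P_0$.*

*Proof.* We first consider one attempt with these badges and uniform initial strings.

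*Step 1: a suitable anchor.* For an interval $S$ of the body, let $A_S$ be the sum of the tables that lie in $S$. One flip changes $A_S$ by at most $K+1$. McDiarmid's inequality [11] gives, for a uniform body $x$,

$$\Pr\big(|A_S(x)-\mathbb EA_S|>g/8\big)\le\epsilon_N:=2\exp(-N^{0.3}/128). \tag{2}$$

In the ideal version, call the further agent and all agents that ever lead *active*. A team's leader changes at rate one. So, except with probability $o(e^{-N})$, each team has at most $N$ leaders and each agent has at most $N^2$ updates. The active agents then create at most $2N^5$ links.

Condition on a successful ideal history with these bounds, recording each body $x$ only through its offset $x\oplus z$. By regularity, $z$ is still uniform, and so is each individual body in the history. Let $z_k^*$ agree with $x^*$ on the first $k$ windows and with $z$ elsewhere. We require three properties:

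1. The anchor agrees with $x^*$ on the first $K$ bits of every window.
2. Whenever an active agent creates a link, its leader is fitter.
3. For all $k$ and $d$, at most a fraction $N^{-3}$ of the bodies $x$ at distance $d$ from $z_k^*$ satisfy $F(x,\sigma_1)\ge F(z_k^*,\sigma_3)$.

Property 1 has probability $2^{-KR}\ge2^{-2N^{0.1}}$.

For property 2, the leader's badge gives an advantage of at least $g$, and only $2K$ tables straddle body and badge. By (2), each comparison fails with probability at most $2\epsilon_N$.

For property 3, write $x=z_k^*\oplus e$ with $e$ fixed, and let $S$ be the union of the first $k$ windows. Optimality of $x^*$ gives $A_S(x)\le A_S(x^*)+2K$. Outside $S$, both $x$ and $z_k^*$ are uniform. At most $3K$ tables straddle the three parts. By (2), the inequality in property 3 has probability at most $2\epsilon_N$. Average over $e$, apply Markov's inequality, and sum over $k$ and $d$. Property 3 then fails with probability at most $2N^5\epsilon_N$.

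All three properties therefore hold with conditional probability at least $2^{-KR-1}$.

*Step 2: the real anchoring succeeds.* Couple the real and ideal versions. While their leaders coincide, a real follower behaves like its ideal counterpart unless it is dismissed for being too fit. The real members on duty thus form a subset of the ideal ones.

By property 2, this subset contains the ideal leader, who has the lowest number. The further agent also passes every fitness comparison. By induction over the iterations, the leaders always coincide.

*Step 3: the sweep succeeds.* Suppose the leader of level $k-1$ always has body $z_{k-1}^*$. By Lemma 2 with $r=0$, a clean follower ends within distance $b$ of this body with probability at least $e^{-aN}/(4(n+1))$.

The follower starts uniformly. Given its sequence of distances, it is therefore uniform on the corresponding sphere at each time. By property 3, at most $N^2$ updates produce a failed fitness comparison with conditional probability at most $1/N$. More updates occur with probability at most $e^{-N^2}$. So the comparisons reduce the success probability by at most a factor of two.

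The body $z_k^*$ is admissible and within distance $b$ of $z_{k-1}^*$. By Lemma 3, a member holding it is on duty throughout each slot of level $k$. In every admissible string, the $K$ bits on either side of window $k$ agree with $x^*$, by property 1, Lemma 1 and the induction hypothesis. Hence $z_k^*$ is the fittest admissible body, and the induction continues.

At level $R$, the count in Lemma 3 also applies with the badge of $x^*$ in place of $\sigma_3$. So some agent reaches $x^*$ with probability $1-o(1)$. There is enough time, since $R(\tau+1)<H/2$.

*Step 4: repeated attempts.* The board draws the required badges with probability $2^{-3w}$. After an unlinked period, every configuration of the group has at least $(1-e^{-2N})^{NM}\ge1/2$ times its uniform probability. Whatever the past, each attempt thus succeeds with probability at least $P_0e^{-o(N)}$. Its expected number of iterations, including the unlinked period, is $M(H+N^2)=e^{aN+o(N)}$. ∎

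## 4 Results

### 4.1 Dynamics with coevolution

**Theorem 1.** *Let $0<p<1$ and $K\le N^{1/20}$. On every good landscape, and hence with probability $1-o(1)$, the relay dynamic achieves*

$$\langle W\rangle\le e^{\alpha(p)N+o(N)},\qquad\text{where }\alpha(p)<\ln2 .$$

*At $p=1/2$ and for large $N$, it has $\langle W\rangle\le1.0645^N$ and $\langle C\rangle\le0.533^N$.*

*Proof.* For $\delta\le s\le1/2$ we have $q_\delta(s)\ge s$. Also $\int_0^{1/2}\ln\frac{1-s}{s}\,ds=\ln2$. This bounds $I(\delta)$ away from $\ln2$ for $\delta\ge1/4$. For $\delta\le1/4$, use $q_\delta(s)\ge q_{1/4}(s)>s$ on $(0,1/2]$. Thus $\alpha(p)<\ln2$.

Take $a=\alpha(p)$ and draw $z$ uniformly. Anchoring uses $R$ levels, separate from those of the sweep. The $k$-th admits bodies within distance $r_k=\max(n-kb,0)$ of $z$. The first trains without a leader, and each later one is trained by its predecessor. The last has $r_R=0$ and is the base level. This procedure is regular.

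Consider the ideal version, conditioned on the first $k-1$ levels. The members of level $k$ are independent. By Lemma 2, each ends within distance $r_{k-1}+b$ of $z$ with probability at least $e^{-aN}/(4(n+1))$. It is then within distance $2b$ of an admissible body. For $k=1$ this holds automatically.

By Lemma 3 and induction, every team has a leader throughout its slot with probability $1-o(1)$. Proposition 4 gives the bound. The Appendix shows that $\alpha(1/2)<0.0625<\ln1.0645$. ∎

### 4.2 Frequent imitation

When copying is frequent enough, the group can contract without exponentially rare members. The idea is to let the leader imitate former followers.

**Theorem 2.** *Let $3/4\le p\le1$, $K\le N^{1/20}$ and $\varepsilon>0$. For large $N$, the relay dynamic with $M=e^{o(N)}$ agents achieves $\langle W\rangle\le e^{\varepsilon N}$ on every good landscape. Letting $\varepsilon$ decrease slowly with $N$ gives $\langle C\rangle=2^{-N+o(N)}$.*

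*Proof.* By making each due link only with probability $3/(4p)$, the board reduces the copy probability to $3/4$. So assume $p=3/4$. Then $I(0)=0$, and we take $a=0$. Fix $0<\lambda<1/6$.

*The procedure.* There is one team for each slot $s\ge1$, and all teams start training at time zero. One further agent, the *guide*, must start with the middle badge. Let $t_1=O(n)$ be the integer defined below, and put $t_2=t_1+\lceil5\lambda n\rceil+1$.

- Until $t_1$, the trainees follow the guide, and the guide follows the leader of the current team. In slot 0 the guide is unlinked. Teams with $s<t_1$ admit members whose bodies are the same as at the end of training.
- The anchor $z$ is the guide's body at time $t_1$. The trainees continue to follow the guide until $t_2$.
- Teams with $s\ge t_2$ admit only the body $z$ and form the base level. After $t_2$, the remaining trainees follow its leader.

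The attempt is abandoned if the guide is dismissed before $t_1$ or is updated between $t_1$ and $t_2$. This procedure is regular, so it suffices to study its ideal version.

*Contraction.* Before $t_1$, who is on duty depends only on the initial badges, the random dismissals and the flips made after training. These are independent of the clean updates, and we condition on them. By the count in Lemma 3, all required leaders exist with probability $1-o(1)$. We also condition on the guide having the middle badge and not being dismissed, which has probability $e^{-o(N)}$.

Suppose agent $i$ copies a bit from agent $k$. Counting the bits in which they differ shows that the distance $D_{ij}$ to any other string $j$ changes in expectation by

$$\frac{D_{kj}-D_{ij}}{D_{ik}}. \tag{3}$$

A mutation of the body changes it in expectation by $1-2D_{ij}/n$.

Let $X$ represent the distance from the guide to a member, and $Y$ the distance between two members, both divided by $n$. In the time variable $u=\nu t/n$, the drifts are those of

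$$X'=\frac{1-2X}{2}-\frac34+\frac34\,\frac{Y-X}{X},\qquad Y'=\frac{1-2Y}{2}+\frac32\,\frac{X-Y}{X},\qquad X(0)=Y(0)=\frac12 . \tag{4}$$

The nonlinear terms cancel in $2X+Y$:

$$(2X+Y)'=-(2X+Y),\qquad\text{so}\qquad 2X+Y=\tfrac32e^{-u}.$$

Since $Y'>0$ at $Y=0$, the variable $Y$ stays nonnegative. Hence $X$ first reaches $\lambda$ at a finite time $u_\lambda$. Set $t_1=\lfloor u_\lambda n/\nu\rfloor$.

We justify (4) by the usual fluid-limit argument [12]. Keep track of each undismissed member until its slot ends, regarding its body as fixed after training. Let $E(t)$ be the largest deviation from (4), up to time $t$, among all the normalized distances being tracked.

While $E\le\lambda/2$, every distance to the guide exceeds $b$, so the links are made. By (3), each drift then differs from (4) by at most $c_\lambda E$, for a constant $c_\lambda$. The exceptions are slot 0 and the two time units after a member's training, which contribute $O(1/n)$ to each distance.

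The martingale part of each distance has jumps $1/n$, has jump rate at most two, and runs for time $O(n)$. For fixed $\eta>0$, it exceeds $\eta$ in absolute value with probability $e^{-\Omega(n)}$. The same bound holds for the initial deviation. There are only $e^{o(N)}$ pairs, so these bounds hold simultaneously with probability $1-o(1)$.

Gronwall's inequality gives $E(t_1)\le3\eta e^{c_\lambda u_\lambda}$, which is less than $\lambda/2$ for small $\eta$. At time $t_1$, every remaining trainee is therefore within distance $2\lambda n$ of $z$.

*Holding the anchor.* With probability $e^{-(t_2-t_1)}$, the guide is not updated between $t_1$ and $t_2$. Suppose for the moment that a leader with body $z$ is available at all later times. The trainees then move independently. Each steps toward $z$ with probability at least $3/4$ whenever its distance is at least $b$.

With probability $1-o(1)$, a given trainee comes within distance $b$ by time $t_2-1$. By the gambler's ruin formula, each later excursion from $b$ reaches $2b$ with probability $O(3^{-b})$. So the trainee finishes training within distance $2b$ of $z$ with probability $1-o(1)$.

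By Lemma 3, every base team then supplies a leader with body $z$ throughout its slot. Each team needs a leader only before its own slot. Induction on the slot therefore removes the supposition.

Thus $P_0\ge e^{-5\lambda N-o(N)}$. Choose $5\lambda<\varepsilon$ and apply Proposition 4. ∎

### 4.3 Limits of rewiring

For $0<p<2/3$, define

$$h(s)=2-\frac{3p}2-2(1-p)s,\qquad s_*=\frac{2-3p}{4(1-p)},\qquad \beta(p)=\int_0^{s_*}\ln\frac{h(s)}{2-h(s)}\,ds .$$

Then $h(s_*)=1$, $s_*<1/2$ and $\beta(p)>0$.

**Theorem 3.** *Let $0<p<2/3$ and $0<\varepsilon<\beta(p)$. There is $\zeta>0$ such that, with $\Delta=e^{\zeta N}$,*

$$\Pr\big(W\le e^{(\beta(p)-\varepsilon)N}\text{ and no degree exceeds }\Delta\text{ during the search}\big)\to0 .$$

*The convergence is uniform over all $M$, all $\Delta$-blind rules and all landscapes with distinct fitness values. Consequently there is $c(p)>0$ such that every rewiring rule, with any $M$, has $W\ge e^{c(p)N}$ with probability $1-o(1)$.*

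We use an exponential potential summed over the population, a method due to Neumann, Oliveto and Witt and developed in [13]. Here the sum must run over pairs of agents.

*Proof.* Let $D_{ij}$ be the distance between the full strings of agents $i$ and $j$. Treat $x^*$ as an index 0 that never moves. Implied constants depend only on $p$ and $\varepsilon$.

Choose $\xi\in(0,1)$ and $0<\lambda<s_1<s_*$ so that

$$\theta(s)=(1-\xi)\ln\frac{h(s)}{2-h(s)}\qquad\text{satisfies}\qquad\int_\lambda^{s_1}\theta\ge\beta-\frac\varepsilon2 .$$

Put $\Gamma(D)=\exp\big(N\int_{D/N}^{s_1}\theta\big)$ for $D\le s_1N$, and $\Gamma(D)=1$ otherwise.

Halt the process if a degree exceeds $\Delta$. Halt it also at an *encounter*, meaning that the target, after rewiring, is within distance $\lambda N$ of a neighbor or of $x^*$. Unless some agent starts at $x^*$, success requires an encounter.

*Step 1: one pair.* Fix a small $\eta>0$. Let $\chi_{ij}$ indicate that the target $i$ has a model $k\ne j$ with $D_{kj}<D_{ij}-\eta N$. Suppose $s=D_{ij}/N\le1/2$ and there is no encounter. By (3), the update of $i$ increases $D_{ij}$ with probability at least

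$$(1-p)(1-s)+\frac p2-\frac\eta{2\lambda}-\chi_{ij}-\frac p2\,\mathbf 1_{\{j\text{ is an agent fitter than }i\}} .$$

The last term covers the case in which $j$ is the model. The bound also holds when $i$ has no model.

Only one of two agents can be fitter than the other. The bounds for $i$ and $j$ therefore sum to at least $h(s)-\eta/\lambda-\chi_{ij}-\chi_{ji}$. For $j=0$, twice the bound is at least $h(s)-\eta/\lambda-2\chi_{i0}$.

The function $t\mapsto he^{-t}+(2-h)e^t-2$ is strictly convex and vanishes at $t=0$ and $t=\ln(h/(2-h))$. At $t=\theta(s)$ it is therefore negative, uniformly on $[0,s_1]$. Also $\Gamma(D\pm1)/\Gamma(D)=e^{\mp\theta(s)}(1+O(1/N))$ for $D\le s_1N-1$, and $\Gamma=O(1)$ beyond this range.

For small $\eta$, there is thus $c>0$ such that the expected changes of $\Gamma(D_{ij})$ caused by an update of $i$ and by an update of $j$ sum to at most

$$-c\,\Gamma(D_{ij})+O(1)+O(1)\,\Gamma(D_{ij})\,\mathbf 1_{\{D_{ij}\le s_1N\}}\,\mathbb E(\chi_{ij}+\chi_{ji}). \tag{5}$$

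The expectation is over the rewiring, and $\chi_{0i}=0$. When $\chi_{ij}=1$ and $D_{ij}\le s_1N$, the model $k$ satisfies

$$\Gamma(D_{ij})\le e^{-\theta(s_1)\eta N}\,\Gamma(D_{kj}). \tag{6}$$

*Step 2: all pairs.* Let $\ell(i,j)$ be the graph distance and $\rho=1/(N\Delta)$. Define

$$\omega_{ij}=\rho^{\ell(i,j)}+\frac1M,\qquad \omega_{i0}=1,\qquad \Xi=\sum_{0\le j<i\le M}\omega_{ij}\,\Gamma(D_{ij}).$$

Set $\Xi=0$ once the process halts, which can only improve the bounds below. The degree bound gives $\sum_i\rho^{\ell(i,j)}\le2$, so the total weight is at most $3M$.

If $i$ and $k$ are neighbors, then $\omega_{ij}\le N\Delta\,\omega_{kj}$. Using blindness for new neighbors, we obtain

$$\sum_i\omega_{ij}\Pr(k\text{ is the model}\mid i\text{ is the target})\le2N\Delta^2\omega_{kj},$$

and this also holds for $j=0$. By (6), the last terms in (5) contribute at most $O(N\Delta^2e^{-\theta(s_1)\eta N})\,\Xi/M$ per iteration. This is $o(\Xi/M)$ if $\zeta<\theta(s_1)\eta/2$.

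Rewiring also changes the weights. A shortened path uses either one new link or two consecutive new links at the target. Summing over their endpoints, the expected increase of any $\omega_{jk}$ is at most

$$\frac{8\rho}M\,\frac{3\Delta}M+4\rho^2\Big(\frac{3\Delta}M\Big)^2\le\frac{60}{NM}\,\omega_{jk}.$$

One update changes $\Gamma$ by a bounded factor, so this effect also contributes $o(\Xi/M)$. Altogether,

$$\mathbb E(\Xi_{t+1}\mid\text{past})\le\Big(1-\frac c{2M}\Big)\Xi_t+O(1). \tag{7}$$

Initially each distance is binomial. It equals $sN\le N/2$ with probability at most $\exp\big(-N\int_s^{1/2}\ln\frac{1-v}v\,dv\big)$. On $[0,1/2]$ we have $h(v)/(2-h(v))\le(1-v)/v$. Hence $\mathbb E\,\Gamma(D_{ij})\le N+2$ initially, and also $\beta<\ln2$. With (7), this gives $\mathbb E\,\Xi_t=O(NM)$ for all $t$.

*Step 3: encounters.* After rewiring, $k$ is a neighbor of the target $i$ with probability at most $N\Delta\,\omega_{ik}$. The probability of an encounter at iteration $t+1$ is therefore at most

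$$\frac{2N\Delta\,\mathbb E\,\Xi_t}{M\,\Gamma(\lambda N)}=O(N^2\Delta)\,e^{-(\beta-\varepsilon/2)N}.$$

Take $\zeta\le\varepsilon/4$ and sum over $e^{(\beta-\varepsilon)N}$ iterations. The result tends to zero. Since $W\ge M$, we may assume $M\le e^{(\beta-\varepsilon)N}$. Then some agent starts at $x^*$ with probability at most $M2^{-N}\to0$.

For the last assertion, either $M>\Delta$, which gives $W>e^{\zeta N}$, or $M\le\Delta$, in which case every rule is $\Delta$-blind and respects the degree bound. ∎

At $p=1/2$,

$$\beta=\tfrac54\ln\tfrac54+\tfrac34\ln\tfrac34>0.0631>\ln1.065 .$$

**Corollary.** *Let $p=1/2$. There is $\zeta>0$ such that, for every group size, average degree, value of $L$ and rewiring probability, the following holds with probability $1-o(1)$: the dynamic of [8] either needs work greater than $1.065^N$ or has a degree greater than $e^{\zeta N}$ at some time. The second alternative is impossible when $M\le e^{\zeta N}$.*

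### 4.4 Discussion

The best achievable work is exponential for $p<2/3$ and subexponential for $p\ge3/4$. A stored attractor gives a threshold of $1/2$ [9]. The threshold is higher here because the fitter of two agents cannot imitate the other, which tends to keep even the closest pair apart.

At $p=1/2$, the upper bound $1.0645^N$ for the relay dynamic lies below the lower bound $1.065^N$ for random rewiring with subexponential degrees. The margin is narrow, and we do not claim that either bound is sharp. Theorem 3 also explains the form of our rule: beating $1.065^N$ requires an exponentially large group, together with large degrees or deliberately chosen links.

The results have limits. The relay dynamic uses shared information, whereas the rule of [8] is local. The estimates require very large $N$ and make no prediction for $N=12$. They concern agents restricted to imitation and mutation, since an algorithm given the tables can maximize these landscapes by dynamic programming in polynomial time for fixed $K$ [14].

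## 5 Conclusions

We studied how much a group can gain by changing its links while keeping its way of learning fixed. For every positive copy probability, a suitable coevolution reduces the computational cost exponentially on rugged NK landscapes. For $p\ge3/4$ it attains the optimal exponent, while for $p<2/3$ every rule needs exponential work.

Three questions remain open: the exact threshold between $2/3$ and $3/4$, the optimal exponent at $p=1/2$, and whether a local rule can achieve comparable gains.

## Appendix: the exponent at $p=1/2$

Let $0<\delta<1/2$. The case $\delta=0$ gives $I=0$. Put

$$y(s)=1-2q_\delta(s)=\frac\delta{s+\delta}-s .$$

This function is convex and decreases from $y_0=1/2-\delta$ at $s=\delta$ to zero at $s=t$, where $\delta=t^2/(1-t)$. Thus $I(\delta)=2\int_\delta^t\operatorname{artanh}y\,ds$. Define

$$J(\delta)=2\int_\delta^ty\,ds=-2\delta\ln(2t)-t^2+\delta^2 .$$

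Differentiating gives

$$J'(\delta)=2\Big(\frac t{1-t}-1-\ln(2t)\Big).$$

This expression is convex in $t$. It vanishes at $t=1/2$, lies in $(0,0.011)$ at $t=0.26$, and is negative at $t=0.27$. So $J$ increases and then decreases, with its maximum between these last two points. At $t=0.26$ we have $J<0.06023$, and $\delta$ grows by less than $0.009$ up to $t=0.27$. Hence $J<0.0604$ everywhere. Also $J(\delta)\le J(0.07)<0.059$ for $\delta\le0.07$.

Now change variables from $s$ to $y$. Convexity makes $|ds/dy|$ decreasing in $y$, while $(\operatorname{artanh}y)/y$ is increasing. Chebyshev's integral inequality gives

$$\frac{I(\delta)}{J(\delta)}\le\frac{\int_0^{y_0}\operatorname{artanh}y\,dy}{\int_0^{y_0}y\,dy}=\frac{2y_0\operatorname{artanh}y_0+\ln(1-y_0^2)}{y_0^2}.$$

The right side increases with $y_0$. It is below $1.034$ at $y_0=0.43$ and below $1.047$ at $y_0=1/2$. Treating $\delta\ge0.07$ and $\delta\le0.07$ separately,

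$$\alpha(1/2)\le\max(1.034\times0.0604,\ 1.047\times0.059)<0.0625 .$$
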